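\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ct}[theorem]{Comparison Theorem}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\slp{{\mathbf{SL_n}(\mathbb{Z}[t])}}

\begin{document}

\title{A short proof that $\slp$ is not $FP_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the theorem of Bux-Mohammadi-Wortman in the title from the
observation that a deep enough congruence subgroup acts freely on any
given cocompact part of the Euclidean building.
\end{abstract}

\section{Introduction}\label{s:intro}

The groups $\slp$ have much weaker finiteness properties than the groups
$\mathbf{SL_n}(\Z)$.

Nagao's work of 1959 shows that $\mathbf{SL_2}(\Z[t])$ has no finite
generating set \cite{Nagao}. For $n\geq 3$ such a set exists by a 1977
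theorem of Suslin \cite{Suslin}, but in 1999 Krsti\'{c}-McCool ruled out
a finite presentation for $n=3$ \cite{K-M}.

In 2008 Bux-Mohammadi-Wortman extended the two negative results to all
$n$ \cite{BMW}. We give a new proof of their theorem.

\begin{theorem}\label{t:main}
For every $n\geq 2$, the group $\slp$ is not of type $FP_{n-1}$.
\end{theorem}

Here \emph{type $FP_d$} for a group $G$ means that the trivial
$\Z G$-module $\Z$ has a projective resolution $P_*$ in which
$P_0,\ldots,P_d$ are finitely generated.

The proof in \cite{BMW} constructs spheres in a Euclidean building and
applies Brown's filtration criterion \cite{Brown filtration}. For this it
needs the cell stabilizers to be of type $FP_\infty$, which it obtains
from Soul\'{e}'s fundamental domain \cite{So} and the theorem of
Borel-Serre on arithmetic groups \cite{B-S}.

The simplest earlier proof that we know is due to Gandini \cite{Ga}. He
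uses the same facts about stabilizers, together with Brown's criterion, to
show that type $FP_{n-1}$ would imply type $FP_\infty$. The theorem of
Kropholler and Kropholler-Mislin on hierarchically decomposable groups of
type $FP_\infty$ \cite{Kr, Kr-Mi} then forbids a free abelian subgroup of
infinite rank, and $\slp$ has one.

Our proof uses none of these theorems, and it constructs no spheres.
Beyond basic algebra and topology, it quotes only the comparison theorem
for projective resolutions and the fact that $H_n(\Z^n;\Z)\cong\Z$.

\subsection{Outline of paper}

Section~\ref{s:building} recalls the building $X$ and checks that it is
contractible and has no $n$-simplices. In Section~\ref{s:stab} we show, by
comparing degrees of polynomials, that the congruence subgroup of level
$t^m$ acts freely on any given orbit of simplices once $m$ is large.

Section~\ref{s:body} proves the theorem. Type $FP_{n-1}$ would let us map
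an entire projective resolution into the chains on finitely many orbits of
simplices. Some $\Z^n\leq\slp$ acts freely on those orbits, so we can map
back. The identity of $H_n(\Z^n;\Z)$ then factors through $0$.

The use of $X$ is taken from \cite{BMW}, and playing a large abelian
subgroup against a dimension bound is taken from \cite{Ga}. That finite
generation confines a resolution to a cocompact subcomplex is the
compactness principle behind \cite{Brown filtration}, and a similar one is
at work in \cite{Kr}. Equivariant maps into buildings, and quotients by
deep subgroups, were used by Wortman \cite{Wo} and Goroff \cite{Go} to
construct cohomology classes. Our contribution is to notice that
Lemma~\ref{l:stab} provides a map in the opposite direction, so that no
finiteness property of stabilizers is needed.

\section{The building}\label{s:building}

Let $K=\Q((t^{-1}))$, let $\mathcal{O}=\Q[[t^{-1}]]$, and let
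$\Lambda=\mathcal{O}^n$. A \emph{lattice} is a finitely generated
$\mathcal{O}$-submodule of $K^n$ that spans $K^n$. Equivalently, it is a
module $h\Lambda$ with $h\in\mathbf{GL_n}(K)$.

The vertices of the building $X$ are the classes
$[L]=\{\,t^jL\mid j\in\Z\,\}$ of lattices. A finite set of vertices spans
a simplex if the lattices in these classes, taken all together, are
totally ordered by inclusion. The group $\mathbf{GL_n}(K)$ acts
simplicially on $X$.

The next lemma is classical \cite{B-T}. For completeness we include an
elementary proof, in the style of Quillen's argument in \cite{Gr}.

\begin{lemma}\label{l:building}
The complex $X$ is contractible, and $\dim X\leq n-1$.
\end{lemma}

\begin{proof}
Represent each vertex by its unique lattice $L$ with $L\subseteq\Lambda$
and $L\nsubseteq t^{-1}\Lambda$, and partially order the vertices by
inclusion of representatives. The representatives of the vertices
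$v_0>\cdots>v_k$ of a simplex satisfy
$$L_0\supsetneq L_1\supsetneq\cdots\supsetneq L_k\supsetneq t^{-1}L_0,$$
where the last inclusion holds because $L_k$ is comparable with
$t^{-1}L_0$ and does not lie in $t^{-1}\Lambda$. Since
$L_0/t^{-1}L_0\cong\Q^n$, we have $k\leq n-1$.

For $j\geq 0$ and a representative $L$, let $L^j=L+t^{-j}\Lambda$ and
$f_j([L])=[L^j]$. For a simplex as above and $0\leq i\leq k$,
$$L_0^j\supseteq\cdots\supseteq L_i^j\supseteq L_i^{j+1}\supseteq\cdots
\supseteq L_k^{j+1}\supseteq t^{-1}L_0^j.$$
Hence $f_j(v_0),\ldots,f_j(v_i),f_{j+1}(v_i),\ldots,f_{j+1}(v_k)$ span a
simplex. This says that $f_j$ and $f_{j+1}$ are the two ends of a
simplicial map $X\times[0,1]\to X$, for the usual triangulation of the
prisms given by our ordering. Thus every $f_j$ is homotopic to the
constant map $f_0$. On any finite subcomplex, $f_j$ is the inclusion when
$j$ is large. So all homotopy groups of $X$ vanish.
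\end{proof}

\section{Stabilizers}\label{s:stab}

From now on $\Gamma=\slp$. For $m\geq 1$, let $\Gamma_m$ be the normal
subgroup of those $\gamma\in\Gamma$ with $\gamma\equiv 1 \pmod{t^m}$.

\begin{lemma}\label{l:stab}
Let $\sigma$ be a simplex of $X$. For all large $m$, no nontrivial element
of $\Gamma_m$ maps a simplex in the orbit $\Gamma\sigma$ to itself.
\end{lemma}

\begin{proof}
As $\Gamma_m$ is normal, it is enough to consider $\sigma$ itself. For a
matrix $g$ over $K$, let $\deg g$ be the highest exponent of $t$ that
occurs in its entries, with $\deg 0=-\infty$. Then
$\deg(gg')\leq\deg g+\deg g'$. Choose a vertex $[h\Lambda]$ of $\sigma$,
and take any $m>\deg h+\deg h^{-1}$.

Suppose that $\gamma\in\Gamma_m$ and $\gamma\sigma=\sigma$. Then one of
the lattices $h\Lambda$ and $\gamma h\Lambda$ contains the other.
Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we have
$\gamma h\Lambda\subseteq h\Lambda$. Thus $h^{-1}(\gamma-1)h$ has entries
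in $\mathcal{O}$, and so
$$\deg(\gamma-1)\leq\deg h+\deg h^{-1}<m.$$
But the entries of $\gamma-1$ are polynomials divisible by $t^m$. Hence
$\gamma=1$.
\end{proof}

\section{Body of the proof}\label{s:body}

We use the following standard fact \cite[Lemma I.7.4]{Brown book}.

\begin{ct}\label{t:comp}
Let $G$ be a group, and let $C_*\to\Z$ and $D_*\to\Z$ be augmented chain
complexes of $\Z G$-modules. Suppose that each $C_i$, $i\geq 0$, is
projective and that $D_*\to\Z\to 0$ is exact. Then there is an
augmentation-preserving $\Z G$-chain map $C_*\to D_*$, and any two such
maps are chain homotopic over $\Z G$.
\end{ct}

Note that $C_*$ need not be exact and $D_*$ need not be projective.

\subsection{Proof of Theorem~\ref{t:main}}

Suppose that $P_*\to\Z$ is a projective resolution over $\Z\Gamma$ with
$P_0,\ldots,P_{n-1}$ finitely generated. Write $C_*(X)$ for the simplicial
chain complex of $X$. Since $X$ is contractible, Theorem~\ref{t:comp}
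gives an augmentation-preserving $\Z\Gamma$-chain map
$$\varphi:P_*\longrightarrow C_*(X).$$

The images of finite generating sets of $P_0,\ldots,P_{n-1}$ involve only
finitely many simplices. Let $Y\subseteq X$ be the subcomplex formed by
the $\Gamma$-translates of these simplices and of their faces. For
$i\geq n$ we have $C_i(X)=0$ by Lemma~\ref{l:building}. Therefore
$\varphi$ takes values in $C_*(Y)$ \emph{in every degree}.

There are finitely many $\Gamma$-orbits of simplices in $Y$, so by
Lemma~\ref{l:stab} some $\Gamma_m$ permutes the simplices of $Y$ freely.
Let $A\leq\Gamma_m$ be generated by the elementary matrices
$$e_{12}(t^m),\ e_{12}(t^{m+1}),\ \ldots,\ e_{12}(t^{m+n-1}).$$
Then $A\cong\Z^n$, and $C_*(Y)$ is a complex of free $\Z A$-modules. By
restriction, $P_*$ is a projective resolution of $\Z$ over $\Z A$. So
Theorem~\ref{t:comp} gives an augmentation-preserving $\Z A$-chain map
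$$\psi:C_*(Y)\longrightarrow P_*,$$
and it shows that $\psi\varphi$ is chain homotopic over $\Z A$ to the
identity of $P_*$. Hence $\psi\varphi$ induces the identity on
$$H_n(\Z\otimes_{\Z A}P_*)=H_n(A;\Z)\cong\Z.$$
But $\psi\varphi$ is zero in degree $n$, because $C_n(Y)=0$. This is a
contradiction. \qed

\subsection{Other coefficients}

The same proof shows that $\mathbf{SL_n}(J[t])$ is not of type $FP_{n-1}$
for any integral domain $J$ and any $n\geq 2$. In
Sections~\ref{s:building} and~\ref{s:stab}, replace $\Z[t]$ by $J[t]$ and
$\Q$ by the field of fractions of $J$. The only other change is that
$A\cong(\Z/p)^n$ if $J$ has characteristic $p>0$, and then $H_n(A;\Z)$ is
still nonzero by the K\"{u}nneth formula. For finite fields $J$ this
recovers a case of the theorem of Bux-Wortman \cite{BW}. For $n=3$ it
recovers the result of Krsti\'{c}-McCool that $\mathbf{SL_3}(J[t])$ is not
finitely presented \cite{K-M}.

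\begin{thebibliography}{Bu-Mo-Wo}

\bibitem[Bo-Se]{B-S} Borel, A., and Serre, J.-P., \emph{Corners and
arithmetic groups.} Comment. Math. Helv. {\bf 48} (1973), 436-491.

\bibitem[Br 1]{Brown book} Brown, K., \emph{Cohomology of groups.}
Graduate Texts in Mathematics {\bf 87}, Springer, 1982.

\bibitem[Br 2]{Brown filtration} Brown, K., \emph{Finiteness properties of
groups.} J. Pure Appl. Algebra {\bf 44} (1987), 45-75.

\bibitem[Br-Ti]{B-T} Bruhat, F., and Tits, J., \emph{Groupes r\'{e}ductifs
sur un corps local, I.} Publ. Math. IH\'{E}S {\bf 41} (1972), 5-251.

\bibitem[Bu-Mo-Wo]{BMW} Bux, K.-U., Mohammadi, A., and Wortman, K.,
\emph{$\slp$ is not $FP_{n-1}$.} Comment. Math. Helv. {\bf 85} (2010),
151-164. arXiv:0801.1332.

\bibitem[Bu-Wo]{BW} Bux, K.-U., and Wortman, K., \emph{Finiteness
properties of arithmetic groups over function fields.} Invent. Math.
{\bf 167} (2007), 355-378.

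\bibitem[Ga]{Ga} Gandini, G., \emph{Bounding the homological finiteness
length.} Bull. London Math. Soc. {\bf 44} (2012), 1209-1214.
arXiv:1112.3621.

\bibitem[Go]{Go} Goroff, M., \emph{An infinite dimensional virtual
cohomology group of $\mathbf{SL_3}(\Z[t])$.} arXiv:2107.13626.

\bibitem[Gr]{Gr} Grayson, D., \emph{Finite generation of $K$-groups of a
curve over a finite field (after Daniel Quillen).} Lecture Notes in Math.
{\bf 966}, Springer (1982), 69-90.

\bibitem[Kr]{Kr} Kropholler, P., \emph{On groups of type $(FP)_\infty$.}
J. Pure Appl. Algebra {\bf 90} (1993), 55-67.

\bibitem[Kr-Mi]{Kr-Mi} Kropholler, P., and Mislin, G., \emph{Groups acting
on finite dimensional spaces with finite stabilizers.} Comment. Math.
Helv. {\bf 73} (1998), 122-136.

\bibitem[Kr-Mc]{K-M} Krsti\'{c}, S., and McCool, J., \emph{Presenting
${\rm GL}_n(k\langle T\rangle)$.} J. Pure Appl. Algebra {\bf 141} (1999),
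175-183.

\bibitem[Na]{Nagao} Nagao, H., \emph{On ${\rm GL}(2,K[x])$.} J. Inst.
Polytech. Osaka City Univ. Ser. A {\bf 10} (1959), 117-121.

\bibitem[So]{So} Soul\'{e}, C., \emph{Chevalley groups over polynomial
rings.} In Homological Group Theory (Durham, 1977), LMS Lecture Note Ser.
{\bf 36}, 359-367.

\bibitem[Su]{Suslin} Suslin, A. A., \emph{The structure of the special
linear group over rings of polynomials.} Izv. Akad. Nauk SSSR Ser. Mat.
{\bf 41} (1977), 235-252.

\bibitem[Wo]{Wo} Wortman, K., \emph{An infinitely generated virtual
cohomology group for noncocompact arithmetic groups over function fields.}
arXiv:1312.6735.

\end{thebibliography}

\end{document}
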